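\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\PP{{\textbf P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\def\Res{\mathrm{Res}}
\newcommand{\w}[1]{{\textstyle\bigwedge^{#1}}}

\title{Residues and the extra syzygy of Prym curves of genus $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colombo, Farkas, Verra and Voisin showed that Prym-canonical curves of genus $8$ have a syzygy which the Prym-Green Conjecture does not predict. We give a short proof of their theorem. The dual of the relevant Koszul group consists of skew forms on a bundle of rank $6$, and in level $2$ the Pfaffian of such a form is a differential on the curve. We find one such form by hand on a rational normal sextic with eight secant lines, and the residue theorem shows that it survives when the curve is smoothed.
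\end{abstract}

\section{Introduction}

Let $C$ be a general complex curve of genus $g$ and $\eta$ a line bundle of order $2$ on $C$. The Prym-Green Conjecture \cite{FL}, \cite{CEFS} is the counterpart of Green's Conjecture for the embedding
$$\phi_{K_C\otimes\eta}:C\hookrightarrow \PP^{g-2}.$$
It asserts that the minimal resolution of this curve is natural, which for $g=2i+6$ means that $K_{i,2}(C,K_C\otimes\eta)=0$. The conjecture is true in odd genus \cite{FK}, and it has been checked by computer for all even $g\leq 30$ other than $8$ and $16$, see \cite{CEFS}, \cite{PW}. These two genera are true exceptions. The failure in genus $8$ was found experimentally in \cite{CEFS} and proved by Colombo, Farkas, Verra and Voisin \cite{CFVV}. The failure in genus $16$ was recently proved by Truong \cite{Tr}.

\vskip 4pt

The purpose of this note is to give an elementary proof in genus $8$. Let $\cR_8$ be the moduli space of pairs $[C,\eta]$, with $C$ smooth of genus $8$ and $\eta$ of order $2$. It is irreducible and finite over $\cM_8$. Put $L:=K_C\otimes\eta$, let $I_{C,L}(k)$ be the kernel of $\mathrm{Sym}^kH^0(C,L)\rightarrow H^0(C,L^{\otimes k})$, and consider the multiplication map
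$$\mu_{C,L}:I_{C,L}(2)\otimes H^0(C,L)\rightarrow I_{C,L}(3).$$

\begin{theo}\label{main}
One has $K_{1,2}(C,L)\neq 0$ for every $[C,\eta]\in\cR_8$. For a general $[C,\eta]$, both $K_{1,2}(C,L)$ and the kernel of $\mu_{C,L}$ have dimension $1$. In particular $\mu_{C,L}$ is not an isomorphism.
\end{theo}

Two complete proofs of the non-vanishing are given in \cite{CFVV}, along with a conditional third one. The first uses the structure of syzygy schemes to attach a spin curve of genus $22$ to a syzygy. It then combines Harris' bound for loci of theta characteristics with an example found by computer. The second uses divisor classes on $\overline{\cR}_8$ and pencils on Nikulin surfaces. Truong's method is different again. He proves through symmetric products that the Koszul divisor on the universal Jacobian is invariant under $\eta\mapsto\eta^{-1}$, and he determines the sign of its equation in genus $16$ by computer.

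\vskip 4pt

We keep the plan of the first proof in \cite{CFVV}, which is to start from a singular curve with exactly one syzygy and to show that the syzygy deforms. Both steps become simpler if one works with the dual of $K_{1,2}(C,L)$. In Section \ref{secforms} we identify this dual with a space of $\eta^{-1}$-valued skew forms on the kernel bundle of $L$, which has rank $6$. When $\eta^{\otimes 2}=\OO_C$, the cube of such a form is a differential. In Section \ref{secexample} we show by hand that a rational normal sextic with eight suitable secant lines carries a unique form $\tau$ up to scalars, and we compute $\tau^2$. In Section \ref{secproof} we extend $\tau$ to a smoothing as a form with poles, and apply the residue theorem to its cube to see that the poles can be removed.

This last step is modelled on Mumford's proof \cite{Mu} that the parity of a theta characteristic is constant in families, with a cubic form in place of his quadratic one. Nodal rational curves were used as test curves for the conjecture in \cite{CEFS}, and such curves with a cyclic symmetry in \cite{PW}. We do not rely on any result of \cite{CEFS}, \cite{CFVV}, \cite{PW} or \cite{Tr}.

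\section{Syzygies of Prym curves of genus $8$ and skew forms}\label{secforms}

\subsection{The dual of the Koszul group}\label{subsecdual}

Let $[C,\eta]\in\cR_8$ be such that $L$ is globally generated. The space $V:=H^0(C,L)$ has dimension $7$, so the kernel $M$ of $V\otimes\OO_C\rightarrow L$ has rank $6$ and determinant $L^{-1}$. We set
\begin{equation}\label{defW}
W:=\w4M\otimes K_C\cong \w2M^{\vee}\otimes\eta^{-1}.
\end{equation}
This bundle has rank $15$ and degree $70$, hence $\chi(W)=-35$. The following is the standard description of syzygies by kernel bundles, see \cite{La}.

\begin{lemm}\label{dual}
Both $K_{1,2}(C,L)$ and $\mathrm{Ker}(\mu_{C,L})$ have dimension $h^0(C,W)$.
\end{lemm}

\begin{proof}
Since $H^1(C,L)=0$, the sequence $0\rightarrow\w2M\otimes L\rightarrow\w2V\otimes L\rightarrow M\otimes L^{\otimes2}\rightarrow0$ gives
$$K_{1,2}(C,L)\cong H^1(C,\w2M\otimes L),\qquad \mathrm{Ker}(\mu_{C,L})\cong K_{2,1}(C,L)\cong H^0(C,\w2M\otimes L)/\w3V.$$
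The bundle $\w2M\otimes L$ is Serre dual to $W$, and its Euler characteristic is $35=\dim\w3V$.
\end{proof}

We shall use both sides of (\ref{defW}). By the left-hand side, a section of $W$ is a differential $\tau$ with values in $\w4V$ such that $\iota_x\tau(x)=0$ for all $x$. Here $\iota_x$ is contraction with the evaluation functional at $x$. By the right-hand side, a local section $v$ of $W$ has exterior powers
$$v^2\in\w4M^{\vee}\otimes\eta^{-2},\qquad v^3\in\w6M^{\vee}\otimes\eta^{-3}=K_C\otimes\eta^{-2}.$$
Once $\eta^{\otimes 2}$ is trivialized, $v^3$ is a differential and $v^2$ is a section of $\w4M^{\vee}$. For another section $w$ of $W$, the differential $v^2w$ is given by the natural pairing $\w4M^{\vee}\otimes W\rightarrow K_C$. We call a section of $\w4M^{\vee}$ \emph{constant} if it comes from $\w4V^{\vee}$. These definitions also apply to families of nodal curves, with the dualizing sheaf in place of $K_C$.

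\subsection{A rational normal sextic with eight secant lines}

Let $R=\PP^1$, with coordinate $t$. We view polynomials of degree at most $d$ as sections of $\OO_R(d)$. For $s\in\CC$ put
$$p_s:=(t+s)(t+2s).$$
Let $q_1,\ldots,q_7$ be the polynomials $p_s$ with $s^7=1$, and let $q_8:=t$, which as a section of $\OO_R(2)$ vanishes at $0$ and $\infty$. The sixteen zeros of the $q_i$ are distinct. Let
$$X:=R\cup E_1\cup\ldots\cup E_8$$
be the nodal curve of genus $8$ in which $E_i\cong\PP^1$ joins the two zeros of $q_i$. It underlies a stable Prym curve in the sense of \cite{BCF}, \cite{FL}. We recall how it is smoothed.

\begin{lemm}\label{family}
Let $U\subseteq\cR_8$ be a non-empty open set. There exist a flat projective family $\cX\rightarrow\mathrm{Spec}\,\CC[[\eps]]$ with special fibre $X$ and a line bundle $\eta$ on $\cX$ with the following properties.
\begin{itemize}
\item[\rm(i)] The bundle $\eta^{\otimes 2}$ is trivial on the complement of the curves $E_i$, and the generic fibre is a Prym curve in $U$.
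\item[\rm(ii)] The bundle $L:=\omega_{\cX/\CC[[\eps]]}\otimes\eta$ is globally generated, and $H^0(\cX,L)$ is free of rank $7$. On $X$, it maps $R$ to a rational normal sextic and each $E_i$ to a secant line.
\end{itemize}
\end{lemm}

\begin{proof}
The image of $\cR_8\setminus U$ in $\cM_8$ is a proper closed subset. Choose a smoothing of the stable model of $X$ whose generic fibre avoids this subset, and whose local equation at each node is $xy=\eps^2$. Blowing up the nodes gives $\cX$. The bundle $\OO_{\cX}(-\sum E_i)$ has degree $-16$ on $R$ and degree $2$ on each $E_i$. Its restriction to $X$ thus has a square root. This root extends to a square root $\eta$ on $\cX$, because multiplication by $2$ is \'etale on the relative Picard scheme.

Now $L$ has degree $6$ on $R$ and degree $1$ on each $E_i$. Hence $H^0(X,L)=H^0(R,\OO_R(6))$ and $H^1(X,L)=0$, and (ii) follows. The vanishing of $H^1$ also shows that $\eta$ is non-trivial on the generic fibre, which completes (i).
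\end{proof}

We fix a trivialization as in (i), and define $M$ and $W$ on $\cX$ as in Section \ref{subsecdual}.

\section{The skew form on the reducible curve}\label{secexample}

\begin{prop}\label{example}
The space $H^0(X,W)$ has dimension $1$. If $\tau$ is a generator, then $\tau^2$ is not a constant section of $\w4M^{\vee}$ along $R$.
\end{prop}

In this section $V$ and $H$ are the spaces of polynomials in $t$ of degree at most $6$ and at most $4$ respectively. We write $\nu(z)\in V^{\vee}$ for evaluation at $z$, and $\nu(\infty)$ for the coefficient of $t^6$. Any seven of these functionals are independent. Elements of $\w kV$ are viewed as alternating polynomials in $x_1,\ldots,x_k$, so that $\iota_z$ sets one variable equal to $z$. We abbreviate $e_i:=t^i$, $e_{ij}:=t^i\wedge t^j$, and so on.

\subsection{The form is unique}

For a polynomial $q$ of degree at most $2$, let
$$[q]:=q\wedge tq\wedge t^2q=q(x_1)q(x_2)q(x_3)\prod_{j<k}(x_k-x_j)\in\w3H.$$
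Then $[q_8]=e_{123}$, and
\begin{equation}\label{minors}
\begin{split}
[p_s]={}&8s^6e_{012}+12s^5e_{013}+s^4(4e_{014}+14e_{023})+s^3(6e_{024}+15e_{123})\\
&+s^2(2e_{034}+7e_{124})+3s\,e_{134}+e_{234}.
\end{split}
\end{equation}
The span $S$ of $[q_1],\ldots,[q_8]$ is generated by $e_{123}$ and the seven coefficients of the powers of $s$ in (\ref{minors}). It therefore has dimension $8$, and a vector $\sum c_{ijk}e_{ijk}$ lies in $S$ if and only if
\begin{equation}\label{eqS}
7c_{014}=2c_{023}\quad\mbox{and}\quad 7c_{034}=2c_{124}.
\end{equation}

We identify $\w4H$ with $H^{\vee}$ by the rule $u\wedge h=\langle u,h\rangle e_{01234}$. Since $e_{01234}$ is the Vandermonde determinant, this gives
\begin{equation}\label{vand}
u(x_1,\ldots,x_4)=\bigl\langle u,(t-x_1)\cdots(t-x_4)\bigr\rangle\prod_{j<k}(x_k-x_j).
\end{equation}
The space $H^0(X,\omega_X)$ has a basis $\omega_1,\ldots,\omega_8$, where $\omega_i$ equals $dz/q_i(z)$ on $R$, is nowhere zero on $E_i$ and vanishes on the other lines.

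\begin{lemm}\label{linalg}
The space $H^0(X,W)$ is isomorphic to $\{n\in\w2H: n\wedge H\subseteq S\}$. The section corresponding to $n$ is $\tau=\sum\rho_i\omega_i$, where $\rho_i=q_i(x_1)\cdots q_i(x_4)\,u_i$ and the $u_i\in\w4H$ are defined by
$$n\wedge h=\sum_{i=1}^8\langle u_i,h\rangle[q_i]\quad\mbox{for all }h\in H.$$
\end{lemm}

\begin{proof}
Let $\tau=\sum\rho_i\omega_i$ with $\rho_i\in\w4V$. The sections of $L$ vanishing on $E_i$ form the space $q_iH$. So the condition $\iota_x\tau(x)=0$ along $E_i$ says that $\rho_i=q_i(x_1)\cdots q_i(x_4)\,u_i$ for some $u_i\in\w4H$. Along $R$, the condition then reads
$$\sum_i q_i(x_1)q_i(x_2)q_i(x_3)\,u_i(x_1,x_2,x_3,z)=0.$$
Giving the $u_i$ is the same as giving the linear map $G:H\rightarrow S$ with $G(h)=\sum\langle u_i,h\rangle[q_i]$. By (\ref{vand}), the last equation says that
$$G(h)(x_1,x_2,x_3)=0\quad\mbox{whenever $h$ vanishes at the distinct points }x_1,x_2,x_3.$$
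The maps $h\mapsto n\wedge h$ have this property, and such a map determines $n$.

Conversely, suppose that $G$ has the property. Then $G(h)(x_1,x_2,x_3)=\sum_j g_jh(x_j)$ for unique functions $g_1,g_2,g_3$ of the triple of distinct points. Take $h=(t-x_1)(t-x_2)t^k$ with $k\leq 2$. We find that
$$g_3\cdot(x_3-x_1)(x_3-x_2)\,x_3^k$$
is a polynomial which vanishes for $x_3=x_1$ and for $x_3=x_2$. Its degree is at most $5$ in each of $x_1,x_2$, and at most $4$ in $x_3$. The case $k=0$ shows that $g_3$ is a polynomial of degree at most $4$ in each of $x_1,x_2$. The case $k=2$ shows that it does not involve $x_3$. As $G(h)$ is alternating, $n:=g_3$ lies in $\w2H$ and $G(h)=n\wedge h$.
\end{proof}

Write $n=\sum_{i<j}n_{ij}e_{ij}$. The equations (\ref{eqS}) for $n\wedge e_1$, $n\wedge e_2$ and $n\wedge e_3$ give
$$n_{04}=n_{24}=n_{03}=n_{14}=n_{02}=0.$$
Those for $n\wedge e_0$ and $n\wedge e_4$ then give $n_{23}=n_{34}=n_{01}=n_{12}=0$. On the other hand $n=e_{13}$ is a solution. This proves the first assertion of Proposition \ref{example}.

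\subsection{The square of the form is not constant}

Let $\tau$ correspond to $n=e_{13}$. We have $n\wedge e_1=n\wedge e_3=0$ and, by (\ref{minors}),
$$n\wedge e_0=e_{013}=\sum_{s^7=1}\frac{s^2}{84}[p_s],\qquad n\wedge e_2=-[q_8],\qquad n\wedge e_4=e_{134}=\sum_{s^7=1}\frac{1}{21s}[p_s].$$
Hence $u_i=\frac{s^2}{84}e_{1234}+\frac1{21s}e_{0123}$ when $q_i=p_s$. The contractions $\iota_0$ and $\iota_\infty$ both kill $\rho_8$. Setting $\varphi_s:=tp_s\wedge t^2p_s\wedge t^3p_s$, we obtain along $R$
\begin{equation}\label{contr}
\iota_0\tau(z)=\frac2{21}\sum_{s^7=1}\frac{s\,\varphi_s}{p_s(z)}\,dz,\qquad
\iota_\infty\tau(z)=-\frac1{84}\sum_{s^7=1}\frac{s^2\varphi_s}{p_s(z)}\,dz.
\end{equation}

Fix a general $z$. As polynomials in $s$, the vector $\varphi_s$ has degree $6$, and $p_s(z)$ has the two roots $a=-z$ and $b=-z/2$. For $k=1,2$, the differential
$$\frac{s^{k-1}\varphi_s\,ds}{p_s(z)(s^7-1)}$$
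is regular at infinity. Summing its residues gives
$$\sum_{s^7=1}\frac{s^k\varphi_s}{p_s(z)}=\lambda\, a^{k-1}\varphi_a+\lambda'\,b^{k-1}\varphi_b,$$
with $\lambda,\lambda'\neq0$ independent of $k$. Since $a\neq b$, the two vectors (\ref{contr}) span the same space as $\varphi_a$ and $\varphi_b$.

We now pass to $M_z^{\vee}=V^{\vee}/\langle\nu(z)\rangle$. Under the isomorphisms $\w kM_z\cong\w{6-k}M_z^{\vee}$, the contraction $\iota_y$ becomes exterior product with $\nu(y)$, up to sign. The factors of $\varphi_a$ form a basis of the sextics vanishing at $z,0,\infty,2z$. So $\varphi_a$ becomes a non-zero multiple of $\nu(0)\wedge\nu(\infty)\wedge\nu(2z)$, and similarly $\varphi_b$ becomes a non-zero multiple of $\nu(0)\wedge\nu(\infty)\wedge\nu(z/2)$. There is thus a basis $\alpha,\alpha'$ of $\langle\nu(2z),\nu(z/2)\rangle$ such that the bivector $\tau(z)$ satisfies
$$\nu(0)\wedge\tau(z)=\nu(0)\wedge\nu(\infty)\wedge\alpha,\qquad \nu(\infty)\wedge\tau(z)=\nu(0)\wedge\nu(\infty)\wedge\alpha'.$$
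It follows that $\tau(z)=\nu(\infty)\wedge\alpha-\nu(0)\wedge\alpha'+c\,\nu(0)\wedge\nu(\infty)$ for some scalar $c$. Therefore
$$\tau(z)^2\ \mbox{ is a non-zero multiple of }\ \nu(0)\wedge\nu(\infty)\wedge\nu(2z)\wedge\nu(z/2).$$

Suppose that $\tau^2$ comes from some $\kappa\in\w4V^{\vee}$. For general $y$ and $z$, the vector $\kappa\wedge\nu(z)\wedge\nu(y)$ is then non-zero. It represents the hyperplane of $V^{\vee}$ spanned by the images under $\nu$ of $0,\infty,y,z,2z,z/2$. Exchanging $y$ and $z$, we see that this hyperplane also contains $\nu(2y)$. This is impossible, since seven points of the rational normal sextic are independent. Proposition \ref{example} is proved. \hfill$\Box$

\section{Proof of Theorem \ref{main} via residues}\label{secproof}

\begin{prop}\label{lift}
For any family as in Lemma \ref{family}, one has $H^0(\cX,W)\neq0$.
\end{prop}

\begin{proof}
Choose a section $\Sigma$ of the family through a point $o\in R$ which is not a node of $X$, and an integer $m\gg0$. Consider the map taking polar parts
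$$\pi:\cA:=H^0\bigl(\cX,W(m\Sigma)\bigr)\longrightarrow\cB:=H^0\bigl(\cX,W(m\Sigma)/W\bigr).$$
Its kernel is $H^0(\cX,W)$. A bar will denote reduction modulo $\eps$.

\vskip 4pt

We first turn $\pi$ into a square matrix. As $M_{|E_i}\cong\OO^{\oplus5}\oplus\OO(-1)$ and $\omega_X$ is trivial on $E_i$, we have $H^1(E_i,W)=0$. Since $m$ is large, this gives $H^1(X,W(mo))=0$. So $\cA$ is free of rank $15m-35$, and $\overline{\cA}=H^0(X,W(mo))$. The module $\cB$ is free of rank $15m$.

No non-zero element of $\w4V^{\vee}$ is annihilated by exterior product with every $\nu(z)$. By Proposition \ref{example}, the constant sections and $\tau^2$ therefore span a $36$-dimensional space of sections of $\w4M^{\vee}$ near $o$. For $m$ large, this space injects into the space of $(m-1)$-jets at $o$, which is dual to $\overline{\cB}$ under the residue pairing. This has two consequences. First, the residue map $\cB\rightarrow\w4H^0(\cX,L)$ is surjective, so its kernel $\cB_0$ is a direct summand of rank $15m-35$. Second, the linear form
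$$\ell(\overline w):=\Res_o(\tau^2\,\overline w)$$
does not vanish identically on $\overline{\cB}_0$. By the residue theorem on the generic fibre, $\pi$ takes its values in $\cB_0$.

Thus $\pi:\cA\rightarrow\cB_0$ is a map of free modules of the same rank. The kernel of $\overline\pi$ is $H^0(X,W)=\CC\tau$, so the image of $\overline\pi$ is a hyperplane in $\overline{\cB}_0$. A vector space is not a union of two hyperplanes, so we can choose $w\in\cB_0$ with
$$\overline w\notin\mathrm{Im}(\overline\pi)\quad\mbox{and}\quad\ell(\overline w)\neq0.$$

Assume that $\pi$ is injective. Then $\pi(v)=\eps^rw$ for some $v\in\cA$ and some $r\geq 0$, and we take $r$ minimal. The choice of $w$ forces $r\geq1$, and minimality gives $\overline v\neq0$. Hence $\overline v$ is a non-zero element of $\mathrm{Ker}(\overline\pi)$, say $\overline v=c\tau$ with $c\neq0$. Choose a formal coordinate and a frame of $W$ along $\Sigma$, and write $v=v_++\eps^rw$ with $v_+$ regular.

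Because $\eta^{\otimes2}$ is trivialized away from the curves $E_i$, the cube $v^3$ is a rational differential on the generic fibre. Its only possible pole is at $\Sigma$. The residue theorem gives
$$0=\Res_{\Sigma}(v^3)\equiv3\eps^r\,\Res_{\Sigma}(v_+^2\,w)\equiv3c^2\,\ell(\overline w)\,\eps^r\pmod{\eps^{r+1}}.$$
This is a contradiction, so $\pi$ has a non-zero kernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $K_{1,2}(C,L)$ is the middle cohomology of the complex
$$\w2H^0(L)\otimes H^0(L)\longrightarrow H^0(L)\otimes H^0(L^{\otimes2})\longrightarrow H^0(L^{\otimes3}),$$
whose terms form vector bundles over $\cR_8$. Its dimension is thus upper semicontinuous, and takes its minimum $d$ on a dense open set $U$. Apply Lemma \ref{family} to $U$. By Lemma \ref{dual}, the bundle $W$ has exactly $d$ independent sections on the generic fibre. Proposition \ref{lift} gives $d\geq1$, while Proposition \ref{example} and semicontinuity give $d\leq1$. The statement about $\mu_{C,L}$ follows from Lemma \ref{dual}.
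\end{proof}

\begin{rema}The argument is specific to genus $8$. In genus $2k\geq 6$, the bundle $M$ has rank $2k-2$ and the critical Koszul group is dual to $H^0(C,\w{k-2}M^{\vee}\otimes\eta^{-1})$. An exterior power of a section can be a non-zero section of a twist of $\det M^{\vee}$ only if $k-2$ is even and divides $2k-2$, that is, only if $k=4$.
\end{rema}

\end{document}
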